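\documentclass{amsart}
\allowdisplaybreaks[4]

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Charge correlations in the dipole gas]
{A Coupling Proof of Gaussian Charge Correlations in the Dipole Gas}
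\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider lattice gradient fields in dimension $d\ge2$ with a uniformly
convex analytic potential, such as the sine-Gordon field of the dipole gas.
A theorem of Conlon and Dabkowski states that charge-charge correlations are
Gaussian up to a controlled error in the exponent, uniformly in the
temperature. We give a short proof. A complex charge is represented by a
bounded correction to the stationary dynamics without charge. The correction
comes, path by path, from the contraction mapping theorem, and the error is
read off from one resolvent identity. The rate of homogenization of the two
point function, previously an external input, is proved as well.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that $W:\R^n\ra\R$ has Hessian bounded below by a positive definite
matrix $H$, and give $\R^n$ the probability density proportional to
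$\exp[-W/\ve]$. The Brascamp-Lieb (BL) inequality \cite{bl} states that
\be \label{A1}
{\rm var}\,F \ \le \ \ve\,\langle\,[DF,H^{-1}DF]\,\rangle \ .
\ee
Adding a linear function to $W$ does not change the Hessian, so (\ref{A1})
controls the logarithm of the Laplace transform at all real arguments. Charge
correlations in a dipole gas are values of a Laplace transform at imaginary
arguments, where it is not even clear that the transform is nonzero. Conlon
and Dabkowski \cite{cd} showed how to estimate them. Our purpose is to give a
simpler proof of their main result, Theorem 1.4 of \cite{cd}.

Let $Q_L=(\Z/L\Z)^d$ with $d\ge2$ and $L$ even. We write
$\na_j\phi(y)=\phi(y+\mathbf{e}_j)-\phi(y)$, $\na^*$ for the adjoint of $\na$,
and $-\De=\na^*\na$. The pairing $[g,h]=\sum_y g(y)\cdot h(y)$ is bilinear,
also for complex functions. We put $|y|_*=1+|y|$, where on $Q_L$ the length
$|y|$ is the distance to $0$ in the torus. The potential $V$ satisfies
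\be \label{B1}
0<\la I_d\le V''(z)\le I_d \ , \qquad V(-z)=V(z) \ , \qquad z\in\R^d \ .
\ee
It is also holomorphic in a strip $\{z\in\C^d:|\Im z|<\del\}$, in which
\be \label{C1}
\|V''(z)-V''(\Re z)\|\le\eta<\la \ , \qquad \|V'''(z)\|\le M \ .
\ee
These are the hypotheses of \cite{cd}, with $\del=\del(\eta)$ and $M=M_\eta$.
For $\ve>0$, $0<m\le1$ and $L\ge1/m$, let $\langle\cdot\rangle$ be
expectation for the density proportional to $\exp[-W(\phi)/\ve]$, where
\[
W(\phi)=\sum_{y\in Q_L}\Big\{V(\na\phi(y))+\frac{m^2}{2}\phi(y)^2\Big\} \ .
\]
With $\om=\na\phi$ and $g,h:Q_L\ra\C^d$ we define
\[
Z(h)=\big\langle e^{[h,\om]/\ve}\big\rangle \ , \quad
\cC(g,h)=\ve^{-1}\langle\,[g,\om][h,\om]\,\rangle \ , \quad
P=\na(-\De+m^2)^{-1}\na^* \ .
\]
The operator $P$ is real and symmetric, and $0\le P\le1$. By the
Calder\'on-Zygmund (CZ) theorem its norm on $\ell_p(Q_L,\R^d)$, $1<p<\infty$,
is at most a constant $\kappa_p$ independent of $m,L$, with $\kappa_2=1$.
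From (\ref{A1}) and $\langle\om\rangle=0$ we have, for real $h$,
\be \label{D1}
{\rm var}\,F(\om)\le\ve\la^{-1}\langle\,\|DF\|_2^2\,\rangle \ , \qquad
Z(h)\le\exp\big[\|h\|_2^2/(2\la\ve)\big] \ .
\ee

As in \cite{cd}, the massless measure $\langle\cdot\rangle_\ve$ is the limit
of the law of $\om$ as $L\ra\infty$ and then $m\ra0$ (see \cite{fs}). By
(\ref{D1}), $Z$ and $\cC$ converge for finitely supported arguments, and the
limits extend continuously to $\ell_2(\Z^d,\C^d)$. Let $G_\nu$ be the Green's
function of $-\De+\nu$ on $\Z^d$, and let
$h_x=\lim_{\nu\ra0}\na G_\nu(\cdot-x)$. Then $\na^*h_x=\del_x$ and
$|h_x(y)|\le C|y-x|_*^{1-d}$. For $d\ge3$ we have $h_x\in\ell_2$, and the
field is defined by $\phi(x)=[h_x,\om]$. For $d=2$ we have
$h_x-h_0\in\ell_2$, and $\phi(x)-\phi(0)=[h_x-h_0,\om]$. The two point
function is
\[
\Ga(x)=\frac1\ve\langle\phi(x)\phi(0)\rangle_\ve \quad (d\ge3) \ , \qquad
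\Ga(x)=-\frac1{2\ve}\langle\{\phi(x)-\phi(0)\}^2\rangle_\ve \quad (d=2) \ .
\]
Throughout, constants $C$ depend only on $d,\la,\eta$. In particular they do
not depend on $\ve,m,L,x$ or on the charge $\rho\in\C$.

\begin{theorem} \label{T1}
Assume (\ref{B1}), (\ref{C1}).

{\rm (a)} Let $d\ge3$ and $s=d-1-1/(2d)$. There are $c_d,\theta_d>0$,
depending only on $d$, such that if $1-\la+\eta\le\theta_d$ and
$|\Im\rho|<c_d(\la-\eta)\del$, then
\[
\big\langle e^{\rho\{\phi(x)-\phi(0)\}/\ve}\big\rangle_\ve
=\big\langle e^{-\rho\phi(0)/\ve}\big\rangle_\ve^2
\exp\Big[\frac{-\rho^2\Ga(x)+E}{\ve}\Big] \ , \quad
|E|\le \frac{CM|\rho|^3}{|x|_*^{s}} \ .
\]

{\rm (b)} Let $d=2$ and $2<p\le3$. There is $c_p>0$, depending only on $p$,
such that if $|\Im\rho|<c_p[(\la-\eta)-(1-1/\kappa_p)]\del$, then
\[
\big\langle e^{\rho\{\phi(x)-\phi(0)\}/\ve}\big\rangle_\ve
=\exp\Big[\frac{-\rho^2\Ga(x)+E}{\ve}\Big] \ , \quad |E|\le CM|\rho|^3 \ .
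\]
\end{theorem}

The homogenized matrix $\ba=\ba_{\ve,{\rm hom}}$ of Naddaf and Spencer
\cite{ns1} is the symmetric matrix for which, in the massless measure,
\be \label{E1}
\lim_{t\ra0}t^d\,\cC\big(g(t\,\cdot),g(t\,\cdot)\big)
=\int_{\R^d}\frac{|\xi\cdot\hat g(\xi)|^2}{\xi\cdot\ba\xi}\,
\frac{d\xi}{(2\pi)^d} \ , \qquad g\in C_c^\infty(\R^d,\R^d) \ .
\ee
Let $G(x)$, $x\ne0$, be the Green's function of $-{\rm div}\,\ba\,{\rm grad}$
on $\R^d$. For $d=2$ this means
$G(x)=-\log(x\cdot\ba^{-1}x)/(4\pi\sqrt{\det\ba})$. Since $G$ is singular at
the origin, a convention is needed there, and we put $G(0)=0$.

\begin{theorem} \label{T2}
Assume (\ref{B1}), (\ref{C1}). If $d=2$ then $|\Ga(x)-G(x)|\le C$. If $d\ge3$
and $1-\la+\eta\le\theta_d$, then
\[
|\Ga(x)-G(x)|\le C|x|_*^{-(d-2+\al)} \ , \qquad \al=\frac{3}{2d(2d-1)} \ .
\]
\end{theorem}

Together these give the theorem of Conlon and Dabkowski.

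\begin{theorem} \label{T3}
Under the conditions of Theorem \ref{T1}{\rm (a)},
\begin{multline*}
{\rm cov}_\ve\big\{e^{\rho\phi(x)/\ve},e^{-\rho\phi(0)/\ve}\big\}
=\big\langle e^{-\rho\phi(0)/\ve}\big\rangle_\ve^2
\Big\{\exp\Big[\frac{-\rho^2G(x)+\mathcal{E}}{\ve}\Big]-1\Big\} \ , \\
|\mathcal{E}|\le C\big(|\rho|^2+M|\rho|^3\big)|x|_*^{-(d-2+\al)} \ .
\end{multline*}
Under the conditions of Theorem \ref{T1}{\rm (b)},
\[
\big\langle e^{\rho\{\phi(x)-\phi(0)\}/\ve}\big\rangle_\ve
=\exp\Big[\frac{\rho^2\{G(0)-G(x)\}+\mathcal{E}}{\ve}\Big] \ , \quad
|\mathcal{E}|\le C\big(|\rho|^2+M|\rho|^3\big) \ .
\]
\end{theorem}

\begin{rem}
In \cite{cd} the error is written $\mathcal{E}=|\rho|^3{\rm Error}_\ve(x)$,
and the constant bounding ${\rm Error}_\ve$ is asserted to be independent of
$\ve>0$. That form follows on dividing by $|\rho|^3$. The constant has to
depend on $\rho$, since for quadratic $V$ one has exactly
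$\mathcal{E}=\rho^2\{G(x)-\Ga(x)\}$.
\end{rem}

The dipole gas with activity $a$ has $V(z)=z\cdot z/2-a\sum_j\cos z_j$. If
$|a|<1$, then (\ref{B1}), (\ref{C1}) hold after $V$ and $\ve$ are divided by
$1+|a|$. For small activity its charge correlations were studied by Dimock and
Hurd \cite{dh} with the renormalization group. Cubic error bounds for real
sources go back to Conlon and Spencer \cite{cs}.

Three ideas are taken from \cite{cd}: the Langevin dynamics preconditioned by
$(-\De+m^2)^{-1}$, the confinement of its imaginary part to the strip, and the
use of weighted $\ell_p$ norms. None of its results is used. The proof in
\cite{cd} solves the stochastic equation with a complex source, builds an
invariant measure for it, and proves convergence to equilibrium with the help
of Malliavin calculus. It then estimates three derivatives in the source. We
avoid these steps by subtracting the stationary solution with no source, driven
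by the same noise, a coupling familiar from \cite{fs}. The difference solves a
fixed point equation in which the noise no longer appears ($\S2$). Theorem
\ref{T1} then follows from a resolvent identity ($\S3$).

For the two point function, \cite{cd} quotes Conlon and Fahim. A reader who
grants that input needs only $\S2$ and $\S3$. However, Theorem 1.3 of
\cite{cf}, which allows every $\la$, assumes that $V''$ is diagonal. Its
constant also depends on $\sup\|V'''\|$, which is multiplied by $\sqrt\ve$ when
one rescales to $\ve=1$. To cover all $V$ and all $\ve>0$ we prove Theorem
\ref{T2} directly in $\S4$. The scheme there, a variance bound for the
corrector from BL and a Meyers type $\ell_r$ estimate, is that of
\cite{ns2,cs2,cf}. The preconditioned dynamics has also been used for
homogenization in \cite{cd2}. An integration by parts, Lemma \ref{L41}, removes
the dependence on $V'''$. For related results without regularity of $V''$ see
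\cite{ad}.

\section{Stochastic dynamics with a complex source}
We work on $Q_L$. Put $U(z)=z\cdot z/2-V(z)$, $b=U''$ and
$\theta=1-\la+\eta<1$. On $\R^d$ we have $0\le b\le1-\la$ and $U'$ is real. In
the strip, therefore,
\be \label{A2}
\|b(z)\|\le\theta \ , \quad \|b(z)-b(z')\|\le M|z-z'| \ , \quad
|\Im U'(z)|\le\theta|\Im z| \ .
\ee
Let $A=(-\De+m^2)^{-1}$ and let $h$ be real. The tilted measure
$Z(h)^{-1}\langle\,\cdot\;e^{[h,\om]/\ve}\rangle$ is reversible for the
diffusion $d\phi=-A\{DW(\phi)-\na^*h\}dt+\sqrt{2\ve}A^{1/2}dB$. Since
$DW(\phi)=A^{-1}\phi-\na^*U'(\na\phi)$, the gradient of this diffusion solves
\be \label{B2}
d\om_t=\big\{-\om_t+P[U'(\om_t)+h]\big\}\,dt+\sqrt{2\ve}\,\na A^{1/2}dB_t \ .
\ee
The map $PU'$ has Lipschitz constant at most $1-\la$ on real $\ell_2$. Hence
two real solutions of (\ref{B2}) with the same noise approach each other at
rate $e^{-\la t}$.

From now on $(\om_t)_{t\in\R}$ is the stationary solution with $h=0$, and $\E$
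is expectation over its paths. Let
$(Kf)_t=\int_0^\infty e^{-\tau}f_{t-\tau}\,d\tau$. For a fixed path, consider
the equation
\be \label{C2}
u \ = \ PK\big\{h+U'(\om+u)-U'(\om)\big\}
\ee
for a bounded continuous function $u:\R\ra\ell_2(Q_L,\C^d)$.

\begin{proposition} \label{P21}
Suppose $\kappa_p\theta<1$, and let
$\cD=\{h:\|\Im h\|_p<(1/\kappa_p-\theta)\del\}$. For $h\in\cD$, equation
(\ref{C2}) has a solution $u^h$ with values in the strip, and $u^0=0$. If
$h,h+g\in\cD$, then
\be \label{D2}
Z(h+g)=Z(h)\exp\Big[\frac1\ve\int_0^1[g,\E u_0^{h+\tau g}]\,d\tau\Big] \ .
\ee
\end{proposition}

\begin{proof}
Let $\del'<\del$ and $\|\Im h\|_p\le(1/\kappa_p-\theta)\del'$. Consider the
closed set of $u$ with $\sup_t\|\Im u_t\|_p\le\del'$. Such $u$ take values in
the strip. Since $P$ and $K$ are real, (\ref{A2}) bounds the $\ell_p$ norm of
the imaginary part of the right side of (\ref{C2}) by
$\kappa_p(\|\Im h\|_p+\theta\del')\le\del'$. So the right side maps the set to
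itself, and it contracts the norm $\sup_t\|u_t\|_2$ by the factor $\theta$.
Its iterates, started from $0$, are holomorphic in $h$. They converge to a
solution $u^h$, uniformly in the path and locally uniformly in $h$. Thus
$h\mapsto\E u_0^h$ is holomorphic on $\cD$.

Let $h$ be real. Differentiating (\ref{C2}) in $t$ shows that $\om+u^h$ solves
(\ref{B2}) with source $h$. The construction commutes with time shifts, so the
law of $\om_t+u^h_t$ does not depend on $t$. This solution approaches the one
started from the tilted measure, so its law is the tilted measure. Taking
means gives
\be \label{E2}
\ve\,DZ(h)=Z(h)\,\E u_0^h \ .
\ee
Both sides are holomorphic on the convex set $\cD$ and agree for real $h$, so
they agree on $\cD$. Along the segment from $h$ to $h+g$, (\ref{E2}) is a
linear differential equation for $Z$, whose solution is (\ref{D2}).
\end{proof}

Note that $1/\kappa_p-\theta=(\la-\eta)-(1-1/\kappa_p)$, as in Theorem
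\ref{T1}.

\section{$\ell_p$ theory and proof of Theorem 1.1}
We use the following standard facts about $P$. Periodizing the estimates
$|\na^jG_{m^2}(y)|\le C|y|_*^{2-d-j}e^{-cm|y|}$, $j=2,3$, shows that its kernel
satisfies
\be \label{A3}
|P(y)|\le C|y|_*^{-d} \ , \qquad |\na P(y)|\le C|y|_*^{-d-1} \ .
\ee
By the CZ theorem \cite[Chapter II]{stein}, for $1<r<\infty$ and any Hilbert
space $\mathcal{H}$ the norm of $P$ on $\ell_r(Q_L,\mathcal{H}^d)$ is at most a
constant $\bar\kappa_r$ depending only on $d,r$. By the Riesz-Thorin theorem we
may take $\bar\kappa_r\ra1$ as $r\ra2$. We write $r'=r/(r-1)$. The next lemma
is the lattice form of a theorem of Stein \cite{stein1}, with his proof.

\begin{lem} \label{L31}
Let $0<s<d/r'$ and $w_x(y)=|y-x|_*^s$. Then $P$ is bounded in the norm
$\|w_xf\|_r$, by a constant depending only on $d,r,s$.
\end{lem}

\begin{proof}
Take $x=0$. By (\ref{A3}), the kernel of $w_0Pw_0^{-1}-P$ is bounded by a
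constant times
\[
J(y,z)=\begin{cases}
|y|_*^{s-d}|z|_*^{-s} & \text{if } |z|_*\le|y|_*/2 \ ,\\
|z|_*^{-d} & \text{if } |z|_*\ge2|y|_* \ ,\\
|y|_*^{-1}|y-z|_*^{1-d} & \text{otherwise.}
\end{cases}
\]
Summing over each region, and using $s<d/r'$ in the first, we get
\[
\sum_zJ(y,z)|z|_*^{-d/r}\le C|y|_*^{-d/r} \ , \qquad
\sum_yJ(y,z)|y|_*^{-d/r'}\le C|z|_*^{-d/r'} \ .
\]
By Schur's test $J$ is bounded on $\ell_r$, and so is $P$.
\end{proof}

Call a norm $\|f\|=\|wf\|_r$ \emph{admissible} if $P$ has norm at most $\kappa$
in it, with $\kappa\theta<1$ and $\kappa$ independent of $m,L$. As $P$ is
symmetric, the dual norm $\|f\|'=\|f/w\|_{r'}$ is then admissible too. Let
$c_t(y)$ be a matrix field, continuous in $t$, with $\|c_t(y)\|\le\theta$. The
unique bounded solution of $v=PK(f+cv)$ is $v=T_cf$, where
$T_c=\sum_{n\ge0}(PKc)^nPK$. In any admissible norm,
\be \label{B3}
\sup_t\|(T_cf)_t\|\le\frac{\kappa}{1-\kappa\theta}\,\sup_t\|f_t\| \ .
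\ee
We write $T_b$ for the case $c_t(y)=b(\om_t(y))$. Writing the equation for $v$
as $v=PK\{f+(c-b)v+bv\}$ gives the resolvent identity
\be \label{C3}
T_c-T_b=T_b(c-b)T_c \ .
\ee

\begin{proposition} \label{P31}
For all $g,k$ we have $\cC(g,k)=\E[g,(T_bk)_0]$. If $h,h+k\in\cD$, then
$v=u^{h+k}-u^h$ equals $T_ck$ for some $c$ with $\|c_t(y)\|\le\theta$, and in
any admissible norm
\be \label{D3}
\big|[g,\E v_0]-\cC(g,k)\big|\le\frac{\kappa M}{1-\kappa\theta}\,\|g\|\;
\E\sup_t\big\|\,(|u_t^h|+|u_t^{h+k}|)\,|v_t|\,\big\|' \ .
\ee
\end{proposition}

\begin{proof}
Subtracting the two equations (\ref{C2}) gives $v=T_ck$ with
$c=\int_0^1b(\om+u^h+\tau v)\,d\tau$. By (\ref{A2}) we have, pointwise,
$\|c\|\le\theta$ and $\|c-b(\om)\|\le M(|u^h|+|u^{h+k}|)$. In particular
$u^{\tau k}/\tau\ra T_bk$ as $\tau\ra0$, uniformly in the path. Differentiating
(\ref{E2}) at $0$ now gives the formula for $\cC$. By (\ref{C3}), the left side
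of (\ref{D3}) is $|\E[g,(T_b(c-b)v)_0]|$. Apply (\ref{B3}) in the dual norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first replace $h_x,h_0$ by their restrictions to $\{|y|\le n\}$, regarded as
functions on a large torus. This only decreases their norms.

(b) Take $c_p=1/(2\|h_0\|_p)$, with the norm of the untruncated $h_0$. Then
$g=\rho(h_x-h_0)\in\cD$. Choose $r\in(2,3]$ with $\bar\kappa_r\theta<1$, so
that $\|\cdot\|_r$ is admissible. We have $\|g\|_r\le C|\rho|$, and by
(\ref{B3}), $\|u_t^{\tau g}\|_r\le C|\rho|$ for $0\le\tau\le1$. Since
$2r'\ge r$, it follows that $\|\,|u_t^{\tau g}|^2\|_{r'}\le C|\rho|^2$. Apply
(\ref{D3}) with $h=0$, $k=\tau g$, and integrate in $\tau$. Then (\ref{D2})
becomes
\be \label{E3}
Z(g)=\exp\big[\{\tfrac12\cC(g,g)+E\}/\ve\big] \ , \qquad |E|\le CM|\rho|^3 \ .
\ee

(a) Take $p=2$ and $c_d=1/(2\|h_0\|_2)$, again with the untruncated norm. Put
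$g=\rho h_x$ and $k=-\rho h_0$. Then $k,\tau g,\tau g+k\in\cD$ for
$0\le\tau\le1$, and two applications of (\ref{D2}) give
\be \label{F3}
Z(g+k)=Z(g)Z(k)\exp\Big[\frac1\ve\int_0^1
[g,\E(u_0^{\tau g+k}-u_0^{\tau g})]\,d\tau\Big] \ .
\ee
Let $s=d-1-1/(2d)$ and $r=3d^2$. By Lemma \ref{L31} the norms $\|w_zf\|_r$ are
admissible, with $\kappa\theta\le1/2$, if $\theta_d$ is small. Also
$\|w_zh_z\|_r\le C$, because $r(d-1-s)>d$. So (\ref{B3}) gives, for every $c$,
\be \label{G3}
|(T_ch_z)_t(y)|\le C/w_z(y) \ , \qquad z=0,x \ .
\ee
By Proposition \ref{P31}, each of $u^{\tau g}$, $u^{\tau g+k}$ and their
difference is some $T_c$ applied to the corresponding source. Hence
\[
|u^{\tau g}|+|u^{\tau g+k}|\le C|\rho|(w_0^{-1}+w_x^{-1}) \ , \qquad
|u^{\tau g+k}-u^{\tau g}|\le C|\rho|w_0^{-1} \ .
\]
Use (\ref{D3}) with $h=\tau g$ and the norm $\|w_xf\|_r$, whose dual is at most
$\|f/w_x\|_1$. The integrand in (\ref{F3}) then differs from $\cC(g,k)$ by at
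most
\be \label{H3}
CM|\rho|^3\sum_y\frac{w_0^{-1}+w_x^{-1}}{w_0\,w_x}
\le\frac{CM|\rho|^3}{|x|_*^s}\sum_y(w_0^{-1}+w_x^{-1})^2
\le\frac{CM|\rho|^3}{|x|_*^s} \ .
\ee
Here we used $|x|_*^s\le C(w_0+w_x)$ and $2s>d$.

Finally let $L\ra\infty$, $m\ra0$ and $n\ra\infty$, in this order, along
subsequences on which the bounded error terms converge. The values of $Z$ and
$\cC$ converge, and $\frac12\cC(g,g)$ in (b) and $\cC(g,k)$ in (a) both tend to
$-\rho^2\Ga(x)$. In the limit $Z(\rho h_x)=Z(-\rho h_0)$, by translation
invariance and the evenness of $V$. Thus (\ref{E3}) gives (b), and (\ref{F3}),
(\ref{H3}) give (a).
\end{proof}

In case (a) we have $\na\Ga(y)=\ve^{-1}\langle\om(y)\phi(0)\rangle_\ve$. So the
formula for $\cC$ in Proposition \ref{P31} and (\ref{G3}) also yield
\be \label{I3}
|\na\Ga(y)|\le C|y|_*^{-s} \ .
\ee

\section{Hilbert space theory and the two point function}
Replacing $\phi$ by $\sqrt\ve\,\phi$ sets $\ve=1$, replaces $b$ by
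$b(\sqrt\ve\,\cdot)$, and leaves $\cC$ and $\Ga$ unchanged. We may therefore
take $\ve=1$, provided no constant depends on the size of the derivative $b'$.
Fix $0<\beta<1$ so that the exponent $r$ given by $1/r=1/2+\beta/d$ satisfies
$(1-\la)\bar\kappa_r<1$. For $d=2$ any small $\beta$ will do. For $d\ge3$ we
take $\beta=1/2$ and decrease $\theta_d$ if necessary.

Let $-\cN$ be the generator of (\ref{B2}) with $h=0$, and put
$K_j=(j+\cN)^{-1}$ for $j=1,2$. On $L^2=L^2(\langle\cdot\rangle)$ the operator
$\cN$ is self-adjoint, with Dirichlet form $\langle[D\bar F,PDF]\rangle$. Let
$\|F\|_{H^1}^2$ be the sum of this form and $\|F\|_{L^2}^2$. Then
\[
\|K_jF\|_{L^2}\le\|F\|_{L^2}/j \ , \qquad \|K_jF\|_{H^1}\le\|F\|_{L^2} \ .
\]
Equation (\ref{B2}) can be started from any $\om:Q_L\ra\R^d$, and the derivative
$Y_t$ of its flow solves $\dot Y=(-1+Pb(\om_t))Y$, so $\|Y_t\|\le e^{-\la t}$.
Hence $K_j$ preserves the class $C_b^1$ of bounded functions with bounded
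continuous gradient. Duhamel's formula for $Y_t$ gives the commutation rule
$D\cN=(\cN+1-bP)D$ in the form
\be \label{A4}
DK_1F=K_2\{DF+bP\,DK_1F\} \ , \qquad F\in C^1_b \ .
\ee
By reversibility and the Markov property, $K$ may be replaced by $K_1$ in the
expectation of each term of the series for $T_bh$. Proposition \ref{P31} thus
becomes a version of the Helffer-Sj\"ostrand representation \cite{hs},
\be \label{B4}
\langle\,\om\,[h,\om]\,\rangle=\langle\,(1-PK_1b)^{-1}Ph\,\rangle \ .
\ee
We measure random fields on $Q_L$ by the norm
$(L^{-d}\sum_y\|F(y)\|_{L^2}^2)^{1/2}$. In it $P$ and $K_1$ have norm at most
$1$, and $b$ has norm at most $1-\la$.

\begin{lem} \label{L41}
For $F\in C^1_b$ we have $\|K_2\{b'(\om(0))F\}\|_{L^2}\le C\|F\|_{H^1}$.
\end{lem}

\begin{proof}
We work with one matrix entry of $b$ and real $F$. Let
$\pa=\pa/\pa\phi(\mathbf{e}_j)$, so that $\pa\{b(\om(0))\}$ is the $j$th
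component of $b'(\om(0))$. The adjoint of $\pa$ in $L^2$ is
$\pa^*=-\pa+\pa W$. For $H\in C_b^1$ we have
\begin{gather*}
|\pa H|^2\le\|\na^*DH\|_2^2\le(4d+1)[DH,PDH] \ , \\
\|\pa^*H\|_{L^2}^2=\|\pa H\|_{L^2}^2+\langle H^2\pa^2W\rangle
\le C\|H\|_{H^1}^2 \ ,
\end{gather*}
by integration by parts and $\pa^2W\le2d+1$. Consequently
\[
|\langle(\pa b)FH\rangle|=|\langle b\,(F\pa^*H-H\pa F)\rangle|
\le C\|F\|_{H^1}\|H\|_{H^1} \ .
\]
Take $H=K_2H_0$, with $H_0\in C^1_b$ in the unit ball of $L^2$.
\end{proof}

For a constant vector $v\in\C^d$, let the random field $f=f^v$ be the solution
of the corrector equation
\be \label{C4}
f=K_1b\,(v+Pf) \ .
\ee
It is translation covariant and linear in $v$. Thus
$\langle f^v(y)\rangle=\bar bv$ for a real matrix $\bar b$ with
$\|\bar b\|\le1/\la$.

\begin{lem} \label{L42}
Let $1/q=1-\beta/d$. For every matrix valued function $g$ on $Q_L$,
\[
\Big\|\sum_yg(y)\{f^v(y)-\bar bv\}\Big\|_{L^2}\le C|v|\,\|g\|_q \ .
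\]
\end{lem}

\begin{proof}
Let $|v|=1$. Put $f_0=0$, $F_n=v+Pf_n$ and $f_{n+1}=K_1bF_n$. These fields are
translation covariant and in $C^1_b$, and $f_n(y)\ra f(y)$ in $L^2$. From
$F_{n+1}=v+K_1PbF_n$ we get
$\|F_{n+1}(0)\|_{H^1}\le1+(1-\la)\|F_n(0)\|_{L^2}$, so that
$\|F_n(0)\|_{H^1}\le1/\la$.

Let $\Phi_n(y,z)=\pa f_n(y)/\pa\om(z)$. By (\ref{A4}),
\be \label{D4}
\Phi_{n+1}=K_2\big\{\del_{yz}\,b'(\om(y))F_n(y)
+(bP)_y\Phi_n+(bP)_z\Phi_{n+1}\big\} \ ,
\ee
where the subscript shows the variable on which $bP$ acts. For a translation
covariant matrix field $\Phi$, the Hilbert-Schmidt norm $\|\Phi(y,z)\|_{L^2}$
depends only on $y-z$. Let $N(\Phi)$ be its $\ell_r$ norm. This can be computed
by summing in either variable with the other fixed. Hence both $(bP)_y$ and
$(bP)_z$ have norm at most $\gamma=(1-\la)\bar\kappa_r<1$ with respect to $N$.
Lemma \ref{L41} bounds the first term of (\ref{D4}), and we obtain
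\[
N(\Phi_{n+1})\le C+\tfrac12\gamma\{N(\Phi_n)+N(\Phi_{n+1})\} \ .
\]
By induction $N(\Phi_n)\le C/(1-\gamma)$. Since $1/q+1/r=3/2$, (\ref{D1}) and
Young's inequality give
\[
{\rm var}\sum_yg(y)f_n(y)\le\frac1\la\sum_z
\Big\{\sum_y\|g(y)\|\,\|\Phi_n(y,z)\|_{L^2}\Big\}^2\le C\|g\|_q^2 \ .
\]
Now let $n\ra\infty$.
\end{proof}

For $\xi\in[-\pi,\pi]^d$ let $\sig=\sig(\xi)\in\C^d$ have components
$e^{i\xi_j}-1$. Let $\hat\Ga_{m,L}(\xi)$, $\xi\in(2\pi/L)\Z^d$, be the Fourier
transform of $\langle\phi(y)\phi(0)\rangle$ on $Q_L$. The covariance of $\om$
has symbol $\sig\sig^*\hat\Ga_{m,L}$, and
$0\le|\sig|^2\hat\Ga_{m,L}\le1/\la$ by (\ref{D1}).

\begin{proposition} \label{P41}
Let $\ba_{m,L}=I_d-\bar b$. For $\xi\ne0$,
\[
\big|(m^2+\sig^*\ba_{m,L}\sig)\,\hat\Ga_{m,L}(\xi)-1\big|\le C|\xi|^\beta \ .
\]
\end{proposition}

\begin{proof}
Put $\chi(y)=e^{i\xi\cdot y}$, $\Lambda=m^2+\sig^*\ba_{m,L}\sig$, $f=f^\sig$
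and $\Psi=\chi(\sig+Pf)$. The operator $P$ has symbol
$\sig\sig^*/(m^2+|\sig|^2)$ and annihilates constants. So
$\langle\Psi\rangle=\chi\sig$. By (\ref{C4}) we have $K_1b\Psi=\chi f$, and
therefore
\begin{gather*}
(1-PK_1b)\Psi=\chi\sig-P(\chi\bar b\sig)-\mathcal{R}
=\Lambda|\sig|^{-2}P(\chi\sig)-\mathcal{R} \ , \\
\mathcal{R}(y)=\sum_zP(y-z)\{\chi(z)-\chi(y)\}\{f(z)-\bar b\sig\} \ .
\end{gather*}
Apply $(1-PK_1b)^{-1}$ and take expectations. By (\ref{B4}),
\[
(1-\Lambda\hat\Ga_{m,L})\,\chi\sig=-\langle(1-PK_1b)^{-1}\mathcal{R}\rangle \ .
\]
The inverse has norm at most $1/\la$. By Lemma \ref{L42} and (\ref{A3}),
\[
\|\mathcal{R}(y)\|_{L^2}\le C|\sig|
\Big\{\sum_z|z|_*^{-dq}\min(1,|\xi||z|)^q\Big\}^{1/q}
\le C|\sig|\,|\xi|^\beta \ ,
\]
because $d(1-1/q)=\beta\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Extend $|\sig|^2\hat\Ga_{m,L}$ to a step function on $[-\pi,\pi]^d$. Let
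$L\ra\infty$ and then $m\ra0$, along subsequences on which these functions
converge weak-$*$ in $L^\infty$ and the matrices $\ba_{m,L}$ converge. Call the
limit function $|\sig|^2\hat\Ga$, and let $\ba$ be the symmetric part of the
limit matrix. In the massless measure the covariance of $\om$ has symbol
$\sig\sig^*\hat\Ga$. The inequalities above are linear in $\hat\Ga_{m,L}$, so
they pass to the limit. Since $\sig=i\xi+O(|\xi|^2)$, they give
\[
0\le|\sig|^2\hat\Ga\le1/\la \ , \qquad
|(\xi\cdot\ba\xi)\,\hat\Ga(\xi)-1|\le C|\xi|^\beta \quad \text{a.e.}
\]
Letting $\xi\ra0$ shows that $\ba\ge\la I_d$. Hence
\be \label{E4}
\big|\hat\Ga(\xi)-(\xi\cdot\ba\xi)^{-1}\big|\le C|\xi|^{\beta-2}
\quad \text{a.e.}
\ee
This implies (\ref{E1}), so $\ba$ is the homogenized matrix. We may assume
$x\ne0$, since $\Ga(0)$ is bounded by (\ref{D1}).

Let $d=2$. The right side of (\ref{E4}) is integrable, so
\begin{align*}
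-\Ga(x)&=\int_{[-\pi,\pi]^2}(1-\cos\xi\cdot x)\,\hat\Ga(\xi)\,
\frac{d\xi}{(2\pi)^2} \\
&=\int_{[-\pi,\pi]^2}\frac{1-\cos\xi\cdot x}{\xi\cdot\ba\xi}\,
\frac{d\xi}{(2\pi)^2}+O(1)=\frac{\log|x|}{2\pi\sqrt{\det\ba}}+O(1) \ .
\end{align*}
For the last step, the region $|\xi|<1/|x|$ contributes $O(1)$. So does the
cosine on the remaining region, after one integration by parts. Thus
$|\Ga(x)-G(x)|\le C$.

Let $d\ge3$, so that $\Ga(x)=(2\pi)^{-d}\int e^{i\xi\cdot x}\hat\Ga\,d\xi$. Fix
a smooth $\psi$ supported in the unit ball with $\psi(0)=1$. For $R\ge1$ let
$\zeta_R$ be the inverse Fourier transform of $\psi(R\xi)$. Its sum over $\Z^d$
and its integral over $\R^d$ both equal $1$, and
$|\zeta_R(y)|\le C_NR^{-d}(1+|y|/R)^{-N}$ for every $N$. By (\ref{E4}) with
$\beta=1/2$,
\[
\Big|\sum_{y\in\Z^d}\zeta_R(y)\Ga(x-y)-\int_{\R^d}\zeta_R(y)G(x-y)\,dy\Big|
\le CR^{3/2-d} \ .
\]
For $R\le|x|$, the sum differs from $\Ga(x)$, and the integral from $G(x)$, by
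at most $CR|x|^{-s}+C_N(R/|x|)^N$. Indeed, for $|y|\le|x|/2$ we use (\ref{I3})
and $|\na G(z)|\le C|z|^{1-d}$. For $|y|>|x|/2$ we use the decay of $\zeta_R$,
the boundedness of $\Ga$, and $|G(z)|\le C|z|^{2-d}$. Choose
$R=|x|^{s/(d-1/2)}$, and note that the exponent is less than $1$. Then
\[
R|x|^{-s}=R^{3/2-d}=|x|^{-(d-2+\al)} \ ,
\]
and $(R/|x|)^N$ is no larger once $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In Theorem \ref{T1} put $\mathcal{E}=E+\rho^2\{G(x)-\Ga(x)\}$, and apply
Theorem \ref{T2}. For $d\ge3$ we also use $s\ge d-2+\al$ and
$\langle e^{\rho\phi(x)/\ve}\rangle_\ve=\langle e^{-\rho\phi(0)/\ve}\rangle_\ve$.
\end{proof}

\end{document}
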